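# Impurity soliton-trains in Bose–Einstein condensates beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that hard-core bosons or spinless fermions in a one-dimensional condensate pin themselves and travel as trains of bright solitons. We determine the dynamics of any fixed number of impurities, including their correlations with the condensate, in the high-density regime of that prediction. For equal couplings we prove from the microscopic Hamiltonian that the impurities move as free fermions, so that the trains disperse. For arbitrary couplings we prove within Bogoliubov theory, uniformly in the system size, that the condensate acts only as an attractive contact interaction. Spinless impurities with a hard core cannot feel this attraction. Fermions with several internal states can, and they form quantum soliton-trains with elastic collisions.

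---

A bright soliton keeps its shape because an attractive nonlinearity balances dispersion. In attractive Bose–Einstein condensates (BECs), where single solitons and soliton-trains have been observed [1,2], this nonlinearity is the mean field of many atoms. The quantum counterpart of such a soliton is a many-particle bound state [3], and the classical and quantum descriptions agree when the particle number is large [4]. A soliton containing one atom is more delicate, since the attraction has to come from a surrounding medium.

A repulsive BEC has been proposed as such a medium. In mean-field theory a single impurity traps itself in the density dip that it creates [5], and strongly repelling impurities arrange themselves into a pinned array [6]. Hiyane, Busch and Fogarty [7] gave numerical evidence that this array moves and collides as a soliton-train. They described it by the Manakov equations [8] for orthonormal orbitals,

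$$
i\dot\phi_j=\Big[-\tfrac12\partial_x^2+V-\gamma^2\rho\Big]\phi_j,\qquad \rho=\sum_{j=1}^N|\phi_j|^2, \tag{1}
$$

where $\gamma$ is the impurity–BEC coupling. They left open the effect of correlations between the impurities and the BEC.

For the ground state of one impurity, variational [9] and density-matrix renormalization group [10] calculations show that these correlations suppress self-trapping. Several impurities have been studied numerically on a lattice [11,12], and the attraction induced by a condensate is familiar from linear response [13]. Rigorous results include the phonon description of one impurity with regular interactions [14], and the emergence of pair potentials in particle–field models [15] and in a dense Fermi gas [16].

In this work we find the correlated dynamics of $N$ impurities with contact interactions, with error bounds, and identify the linear many-body equation that replaces Eq. (1). It shows that the spinless trains of Ref. [7] do not survive at high density, and it tells us which impurities do form soliton-trains.

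We use the units of Ref. [7], in which $\hbar$, all masses and the coupling within the BEC equal one. The impurities have coordinates $X=(x_1,\dots,x_N)$, and $N_{\rm B}$ bosons with coordinates $y_j$ occupy a ring of length $\ell$. The Hamiltonian is

$$
H=h_{g_{\rm I}}-\frac12\sum_j\partial_{y_j}^2+\sum_{j<l}\delta(y_j-y_l)+\gamma\sum_{i,j}\delta(x_i-y_j), \tag{2}
$$

$$
h_g=\sum_i\Big[\frac{p_i^2}{2}+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{3}
$$

The trap $V$ is smooth, either on the whole ring or on a closed interval bounded by hard walls. The Tonks–Girardeau (TG) gas has $g_{\rm I}=\infty$. For spinless fermions the contact term vanishes, and we write $h_\infty$ in both cases. Its dynamics is that of free fermions [17].

Equation (1) is obtained from mean-field theory when the healing length $n^{-1/2}$, with $n$ the density, is much smaller than the soliton width $2/\gamma^2$. We therefore take $n\to\infty$ at fixed $N$ and $\gamma$.

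We begin with $\gamma=1$, where no approximation of the Bose gas is needed. Every solution of Eq. (1) with $\gamma\neq0$ can be rescaled to this value. Let $K=N+N_{\rm B}$ and $n=K/\ell$, and let $\Omega$ be the normalized Lieb–Liniger ground state of all $K$ particles, with energy $E_0$. An impurity wavefunction $\Phi$ defines the correlated state $J\Phi=\ell^{N/2}\Phi(X)\,\Omega$.

Our first result holds for TG bosons and for spinless fermions. *If $\Phi_0$ is a finite superposition of eigenstates of $h_\infty$ and $\Phi_t=e^{-ith_\infty}\Phi_0$, then*

$$
\big\|e^{-it(H-E_0)}J\Phi_0-J\Phi_t\big\|\le C\,(1+|t|)\,n^{-1/4}, \tag{4}
$$

*with $C$ independent of $n$ and $t$. For every continuous normalized $\Phi_0$, the joint distribution of the impurity positions converges weakly to $|\Phi_t|^2$ as $n\to\infty$ at fixed $\ell$, uniformly on bounded time intervals.*

The second statement includes the pinned and kicked impurity states of Ref. [7]. It remains true if the initial state also carries the mean-field density dips (see Appendix B).

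The proof uses harmonic coordinates, a tool from the theory of diffusion in random media [18]. These are usually known only implicitly, but for the Lieb–Liniger gas we find them in closed form. Denote all coordinates by $z_1,\dots,z_K$, with $z_i=x_i$ for $i\le N$. Let $s(x)=\frac12-x/\ell$ for $0<x<\ell$, continued periodically. The harmonic coordinates are $z_a+\chi_a$, where

$$
\chi_a=\frac1n\Big[\sum_{b\ne a}s(z_a-z_b)-\partial_a\ln\Omega\Big]. \tag{5}
$$

Writing $\langle f\rangle=\int f\,\Omega^2$ and $T$ for the kinetic energy of $\Omega$, we show in Appendix A that, for every $K\ge2$ and every $\ell$,

$$
\varepsilon:=\langle|\nabla\chi_a|^2\rangle=\frac{K(K-1)-2\ell(E_0+T)}{K^2}\le\frac{\sqrt3}{\pi\sqrt n}. \tag{6}
$$

In the thermodynamic limit $1-\varepsilon$ agrees with Ristivojevic's formula for the inverse polaron mass [19]. Here $\varepsilon$ also bounds the entire effect of the bath on the motion of $N$ impurities. For a single untrapped impurity the estimate is explicit and independent of $\ell$:

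$$
\big\|e^{-it(H-E_0)}J\Phi_0-J\Phi_t\big\|^2\le\frac{\sqrt3}{\pi\sqrt n}\Big(t^2\|p^2\Phi_0\|^2+2|t|\,\|p\Phi_0\|^2\Big). \tag{7}
$$

To treat arbitrary couplings we describe the bath by quantized Bogoliubov phonons, with $n$ now the condensate density and $c=\sqrt n$ the speed of sound. Up to a constant this gives the Fröhlich Hamiltonian

$$
H_{\rm F}=h_{g_{\rm I}}+H_{\rm ph}+\sum_i\sum_k v_k\big(a_ke^{ikx_i}+\text{h.c.}\big),\qquad H_{\rm ph}=\sum_k\omega_ka_k^\dagger a_k. \tag{8}
$$

Here $k\in(2\pi/\ell)\mathbb Z\setminus\{0\}$, $e_k=k^2/2$, $\omega_k^2=e_k^2+2c^2e_k$ and $v_k^2=\gamma^2c^2e_k/(\ell\omega_k)$. There is no ultraviolet cutoff. Replacing the phonons by a classical field that follows a smooth density $\rho$ leads back to Eq. (1).

Our second result holds for any $\gamma$, any $g_{\rm I}\in(-\infty,\infty]$, either statistics and any number of internal states. Define

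$$
h_*=h_{g_{\rm I}-\gamma^2}.
$$

*There are a unitary $U$ that commutes with the impurity positions and an energy $E$ such that, for all sufficiently large $n$ and all $\ell\ge1$,*

$$
\big\|U^\dagger(H_{\rm F}-E+\lambda)^{-1}U-(h_*+H_{\rm ph}+\lambda)^{-1}\big\|\le Cn^{-1/4}. \tag{9}
$$

*The constants $\lambda$ and $C$, and the threshold for $n$, depend only on $N$, $\gamma$, $g_{\rm I}$ and $\sup|V|$. For normalized $\Phi$ and the phonon vacuum $|0\rangle$,*

$$
\big\|e^{-it(H_{\rm F}-E)}\Phi|0\rangle-(e^{-ith_*}\Phi)|0\rangle\big\|
\le Cn^{-1/4}\Big[(1+|t|)\,\|(h_*+\lambda)^2\Phi\|+\sqrt{\ln(n\ell)}\Big]. \tag{10}
$$

The bound (10) also holds if the initial vacuum is replaced by the static mean-field deformation of the condensate. Both estimates are proved in Appendix C.

At fixed $\ell$, approximating $\Phi$ extends the convergence in Eq. (10) to every initial impurity state. The convergence is in norm, so it includes the reduced density matrices and the momentum distribution. The phonon gap diverges in this limit, and Eq. (9) then shows that the low-lying levels and eigenspaces also converge to those of $h_*$.

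For TG bosons and spinless fermions $h_*=h_\infty$, whatever the value of $\gamma$. The limiting ground state in a box is therefore not pinned, and the orbitals obey Eq. (1) without its nonlinear term. Far from any wall and for $V=0$, the soliton density $(\gamma^2/4)\operatorname{sech}^2(\gamma^2x/2)$ spreads with variance

$$
\frac{\pi^2}{3\gamma^4}+\frac{\gamma^4t^2}{12}. \tag{11}
$$

The variance doubles at $t=2\pi/\gamma^4$. For $\gamma=1.8$ this time is $0.6$, whereas the first collision in the trap quench of Ref. [7] occurs at $t\approx10$. The differences between bosonic and fermionic collisions become those of the uncoupled gases.

The origin of the discrepancy is that the phonons follow each impurity's position, and not its probability density. The induced interaction therefore acts only between distinct atoms. Equation (1) keeps its direct term but omits the exchange term.

This also shows how to recover solitons. Consider fermions with $M$ internal states and $\kappa=\gamma^2-g_{\rm I}>0$. If each spatial orbital is occupied by all $M$ states, the interaction energy of $h_*$ in the Slater determinant is $-\frac12\kappa M(M-1)\int\rho^2$. The corresponding Hartree–Fock equation is Eq. (1) with $\gamma^2$ replaced by $(M-1)\kappa$, which vanishes for spinless fermions.

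For $M\ge2$ one can go further, because $h_*$ on the line with $V=0$ is exactly solvable [3,20]. It has an $M$-atom singlet bound state with spatial wavefunction $\exp(-\frac\kappa2\sum_{i<j}|x_i-x_j|)$ and energy $-\kappa^2M(M^2-1)/24$. Any number of these singlets collide without breaking up and without changing their set of velocities. The scattering amplitude is a product of pair factors, which at relative velocity $v$ are, up to a sign,

$$
\prod_{r=1}^{M-1}\frac{v+ir\kappa}{v-ir\kappa}. \tag{12}
$$

By Eq. (10), the impurity–BEC system reproduces every finite-time collision of the contact model as $n\to\infty$. These quantum soliton-trains are held together by the condensate, even when the bare coupling $g_{\rm I}$ is repulsive. Each soliton keeps its internal shape, while its centre of mass spreads like a particle of mass $M$.

Differentiating the phase of Eq. (12) gives the displacement per collision,

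$$
\frac1M\sum_{r=1}^{M-1}\frac{2r\kappa}{v^2+r^2\kappa^2}\;\longrightarrow\;\frac1\Gamma\ln\Big(1+\frac{\Gamma^2}{v^2}\Big), \tag{13}
$$

where the limit is $M\to\infty$ at fixed $\Gamma=M\kappa$. The right-hand side is the shift of orthogonally polarized, unit-norm Manakov solitons with nonlinearity $\Gamma$. Such a correspondence for contact models goes back to Refs. [4,21]. It places the collisions described by Eq. (1) at large $M$ and not at $M=1$.

In conclusion, a dense condensate shifts the contact coupling of its impurities by $-\gamma^2$ and has no other effect on their limiting dynamics. Spinless strongly correlated impurities consequently form no soliton-trains, while multicomponent fermions with $g_{\rm I}<\gamma^2$ do. The first conclusion is proved for the microscopic Hamiltonian at $\gamma=1$. The results for general $\gamma$ and $g_{\rm I}$ are proved for the Hamiltonian (8), and extending them to Eq. (2) remains open. We have not evaluated the constants in Eqs. (4), (9) and (10), so these bounds give no numerical error for the density $n=200$ of Ref. [7]. We make no claim for $\gamma^2\gtrsim\sqrt n$, where the derivation of Eq. (1) also fails.

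## Appendix A: Harmonic coordinates of the Lieb–Liniger gas

We use the following standard facts [22]. The ground state $\Omega$ is symmetric, translation invariant and strictly positive. In each sector of fixed particle order it is a finite sum of plane waves, and $(\partial_a-\partial_b)\Omega=\Omega$ at $z_a=z_b+0$. Its energy is $E_0=\frac12\sum_jk_j^2$, where the distinct real rapidities satisfy

$$
\ell k_j=2\sum_{l\ne j}\alpha_{jl},\qquad \alpha_{jl}=\arctan\frac1{k_j-k_l}. \tag{A1}
$$

Let $S=\ln\Omega$, denote its derivatives by subscripts, and put $A=-\frac12\Delta-\nabla S\cdot\nabla$. Inside a sector

$$
\Delta S+|\nabla S|^2=-2E_0, \tag{A2}
$$

and differentiation gives $AS_a=0$. The sum in Eq. (5) equals $-n(z_a-\bar z)$ plus a constant, where $\bar z$ is the centre of mass. Now $Az_a=-S_a$, and $A\bar z=0$ by translation invariance. Hence $A\chi_a=S_a$ in each sector.

It remains to match the sectors. On the plane $z_a=z_b$, label the sides $z_a\gtrless z_b$ by $\pm$. Symmetry and the boundary condition give $S_a^+-S_a^-=S_a^+-S_b^+=1$. This cancels the jump of $s$, so $\chi_a$ is continuous.

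Applying the tangential derivative $\partial_a+\partial_b$ to $S_a^+-S_b^+=1$ gives $S_{aa}^+=S_{bb}^+$. Therefore

$$
(S_{aa}-S_{ab})^-=(S_{bb}-S_{ab})^+=(S_{aa}-S_{ab})^+,
$$

and the normal derivative of $\chi_a$ is continuous as well. On a plane $z_b=z_d$ with $b,d\neq a$, the function $\chi_a$ is continuous by symmetry. Its normal derivative vanishes there, because $(\partial_b-\partial_d)S_a=\partial_a(S_b-S_d)=0$.

Integration by parts thus produces no surface terms. For every periodic $f\in H^1$,

$$
\langle\nabla f\cdot\nabla\chi_a\rangle=2\langle fS_a\rangle=-\langle\partial_af\rangle. \tag{A3}
$$

Taking $f=\chi_a$ gives $n\varepsilon=(K-1)/\ell+\langle S_{aa}\rangle$, with the derivatives taken inside the sectors. Summing over $a$ and using Eq. (A2) with $\langle|\nabla S|^2\rangle=2T$ proves the identity in Eq. (6).

For the inequality, multiply Eq. (A1) by $k_j$ and sum to find $2\ell E_0=\sum_{j\ne l}\alpha_{jl}\cot\alpha_{jl}$. With $u(x)=1-x\cot x$ and $T\ge0$, this yields

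$$
K^2\varepsilon\le\sum_{j\ne l}u(\alpha_{jl}),\qquad 2\ell E_0\le K^2. \tag{A4}
$$

The Taylor series of $u$ starts with $x^2/3$ and has positive coefficients. On $(0,\pi/2]$, therefore, $u(x)$ and $r(x)=u(x)/x$ increase, and $u(x)\le4x^2/\pi^2\le1$. We claim that

$$
\sum_j\Big(\sum_{l\ne j}u(\alpha_{jl})\Big)^2\le\frac{12}{\pi^2}\sum_j\Big(\sum_{l\ne j}\alpha_{jl}\Big)^2. \tag{A5}
$$

The diagonal terms obey this because $u(x)^2\le4x^2/\pi^2$. The other terms group into triples of rapidities. For one triple, let $\alpha\ge\beta>0$ be the angles of the two adjacent gaps and $\vartheta$ the angle of their sum, so that $\cot\vartheta=\cot\alpha+\cot\beta$. Since $2\cot\beta\le\cot(\beta/2)$, we have $\beta/2\le\vartheta\le\beta$.

Omitting a common factor of two, the triple contributes to the sum on the right

$$
\alpha\vartheta+\beta\vartheta-\alpha\beta=\alpha\beta\vartheta\,[r(\alpha)+r(\beta)-r(\vartheta)]\ge u(\alpha)\beta\vartheta.
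$$

Its contribution on the left is

$$
u(\alpha)u(\beta)+u(\alpha)u(\vartheta)+u(\beta)u(\vartheta)\le\frac4{\pi^2}u(\alpha)(\beta^2+2\vartheta^2)\le\frac{12}{\pi^2}u(\alpha)\beta\vartheta,
$$

where the last step uses $(\beta-\vartheta)(\beta-2\vartheta)\le0$. This proves Eq. (A5).

By Eqs. (A1) and (A4), the right side of Eq. (A5) equals $6\ell^2E_0/\pi^2\le3\ell K^2/\pi^2$. The Cauchy–Schwarz inequality now gives $(K^2\varepsilon)^2\le3\ell K^3/\pi^2$, which is the bound in Eq. (6).

## Appendix B: Microscopic dynamics at equal couplings

In this appendix, norms of functions $f$ refer to the weight $\Omega^2$. Adding a constant to $V$ changes both evolutions by the same phase, so we may assume $V\ge1$.

States of finite energy vanish when two impurities meet. We may therefore add a contact term of strength one between the impurities, after which the interaction is that of the $K$-particle Lieb–Liniger gas. On states $f\Omega$, the operator $H-E_0$ becomes the operator $\mathcal A\ge1$ with quadratic form

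$$
\Big\langle\tfrac12|\nabla f|^2+\sum_iV(x_i)|f|^2\Big\rangle.
$$

Its form domain consists of the $H^1$ functions with the required symmetry that vanish at impurity coincidences and at the walls.

In each sector of fixed impurity order, $\Phi_t$ is smooth up to the boundary and vanishes on it. Integration by parts gives

$$
\mathcal A\Phi_t=h_\infty\Phi_t-R_t,\qquad R_t=\sum_{i=1}^NS_i\,\partial_i\Phi_t.
$$

If $f$ is in the form domain, then $\bar f\partial_i\Phi_t\in H^1$, because $f$ vanishes wherever $\partial_i\Phi_t$ jumps. Equation (A3) implies

$$
|\langle\bar fR_t\rangle|\le\frac{\sqrt\varepsilon}2\sum_i\big\|\nabla(\bar f\partial_i\Phi_t)\big\|\le C\sqrt\varepsilon\,\|\mathcal A^{1/2}f\|. \tag{B1}
$$

The constant involves only the sectorwise $C^2$ norm of $\Phi_t$, which is bounded in time for a finite superposition. The same argument applies to $\dot\Phi_t$. Hence both $\|\mathcal A^{-1}R_t\|$ and $\|\mathcal A^{-1}\dot R_t\|$ are at most $C\sqrt\varepsilon$.

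The difference $w_t=e^{-it\mathcal A}\Phi_0-\Phi_t$ solves $i\dot w=\mathcal Aw-R$ with $w_0=0$. Integrating Duhamel's formula by parts,

$$
w_t=\mathcal A^{-1}R_t-e^{-it\mathcal A}\mathcal A^{-1}R_0-\int_0^te^{-i(t-t')\mathcal A}\mathcal A^{-1}\dot R_{t'}\,dt'.
$$

Together with Eq. (6), this proves Eq. (4).

Next, insert $f=e^{iq\cdot X}$ with $q\ne0$ in Eq. (A3), choosing $a$ to be the index of the largest $|q_a|$. This gives $|\langle e^{iq\cdot X}\rangle|\le\sqrt{N\varepsilon}$. The distribution of any fixed number of coordinates under $\Omega^2$ thus tends weakly to the uniform one. For continuous $\Phi$, it follows that the position distribution in $J\Phi$ tends weakly to $|\Phi|^2$, and that $\|J\Phi\|$ tends to the ordinary $L^2$ norm of $\Phi$.

Equation (4) now gives the convergence of the position distribution for finite superpositions. For a general continuous $\Phi_0$, approximate it in $L^2$ by a finite superposition $\Phi_0'$. As $n\to\infty$, $\|J(\Phi_0-\Phi_0')\|$ tends to the approximation error, and both evolutions are unitary. The convergence follows.

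A density dip is imposed by a factor $\exp[n^{-1}\sum_jF(y_j)]$ with continuous $F$. The choice $F=-\rho/2$ gives the Thomas–Fermi dip to leading order. The exponent is bounded by $\ell\sup|F|$, and its variance tends to zero because the two-particle distribution becomes uniform. After normalization, the factor changes $J\Phi_0$ by a vector of vanishing norm.

Finally let $N=1$ and $V=0$. For $f_k=e^{ikx_1}$ we have $(A-e_k)f_k=-ikS_1f_k$ with $e_k=k^2/2$. Equation (A3) gives

$$
|\langle\bar f(A-e_k)f_k\rangle|\le\tfrac12|k|\sqrt\varepsilon\,\big(\|\nabla f\|+|k|\|f\|\big)\le|k|\sqrt\varepsilon\,\|(A+e_k)^{1/2}f\|.
$$

For $k\ne0$, the spectral measure $\nu$ of $A-e_k$ in the state $f_k$ therefore satisfies $\int y^2(y+k^2)^{-1}d\nu\le k^2\varepsilon$. Moreover,

$$
|e^{-ity}-1|^2(y+k^2)\le y^2(k^2t^2+2|t|).
$$

The squared error of this mode is thus at most $\varepsilon(k^4t^2+2k^2|t|)$, and the mode $k=0$ has no error. Different $k$ have different total momentum and remain orthogonal, so summation proves Eq. (7).

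## Appendix C: Elimination of the phonons

All constants below are independent of $\ell\ge1$ and $c\ge2$. Put $H_*=h_*+H_{\rm ph}$ and

$$
\|\psi\|_1^2=\|\psi\|^2+\sum_i\|p_i\psi\|^2+\langle\psi,H_{\rm ph}\psi\rangle.
$$

The form domain consists of the states with finite $\|\psi\|_1$ and the required symmetry that vanish at the walls and, if $g_{\rm I}=\infty$, at coincidences. In the latter case all contact terms are zero. We call a quadratic form *negligible* if it is bounded by $Cc^{-1/2}\|\psi\|_1^2$.

Let $\mu(x)$ be the density of $x_i-x_j$ in the state $\psi$. The Cauchy–Schwarz inequality gives

$$
\sup\mu\le\|\psi\|^2+2\|\psi\|\|p_i\psi\|,\qquad \int|\mu'|^2\le4\sup\mu\,\|p_i\psi\|^2.
$$

We can therefore fix $\lambda$ such that $H_*+\lambda\ge1$ and its form is comparable to $\|\psi\|_1^2$. These bounds also show that a pair potential is negligible if it, or a periodic antiderivative of it, has $L^2$ norm $O(c^{-1/2})$.

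Define $\beta_k=v_k/(\omega_k+e_k)$ and $m_k=k^2\beta_k^2$. Then

$$
m_k\le\frac{k^2v_k^2}{\omega_k^2}=\frac{\gamma^2c^2|k|}{2\ell\,(c^2+k^2/4)^{3/2}},
$$

and comparison of sums with integrals yields

$$
m_k\le\frac C\ell,\quad \sum_km_k\le Cc,\quad \sum_k\frac{m_k}{\omega_k}+\sum_{|k|<1}m_k\le\frac Cc,\quad \sum_k\frac{v_k^2}{\omega_k^2}\le\frac{C\ln(c\ell)}c. \tag{C1}
$$

The sums $\sum_kv_k^2/\omega_k$ and $\sum_km_k$ are finite. Hence $H_{\rm F}$ is a closed semibounded form, and its form domain is preserved by the Gross transformation [23]

$$
U=\exp\sum_{i,k}\beta_k\big(a_ke^{ikx_i}-\text{h.c.}\big).
$$

This transformation sends $a_k$ to $a_k-\beta_k\sum_ie^{-ikx_i}$ and $p_i$ to $p_i+B_i+B_i^\dagger$, where $B_i=\sum_kk\beta_ka_ke^{ikx_i}$. Normal ordering cancels the original coupling, since $v_k=(\omega_k+e_k)\beta_k$, and leaves

$$
\begin{aligned}
U^\dagger H_{\rm F}U={}&h_{g_{\rm I}}+H_{\rm ph}-N\sum_kv_k\beta_k+\sum_{i<j}W(x_i-x_j)\\
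&+\sum_i\Big[p_iB_i+B_i^\dagger p_i+B_i^\dagger B_i+\tfrac12\big(B_i^2+B_i^{\dagger2}\big)\Big].
\end{aligned} \tag{C2}
$$

The induced potential is

$$
W(x)=-2\sum_k(2v_k\beta_k-\omega_k\beta_k^2)e^{ikx}
=-\gamma^2\delta(x)+\frac{\gamma^2}\ell+\frac{\gamma^2}\ell\sum_k\frac{2e_k^2\,e^{ikx}}{\omega_k(\omega_k+e_k)}.
$$

The coefficients in the last sum lie between $0$ and $\min(1,|k|/2c)$. An antiderivative of the last term thus has squared $L^2$ norm at most $C/c$, and that term is negligible.

By Eq. (C1), $\|B_i\psi\|\le Cc^{-1/2}\|\psi\|_1$. The first three terms in the bracket of Eq. (C2) are therefore negligible.

To treat $B_i^2$, split $B_i=B_i^{\rm s}+B_i^{\rm h}$ into soft modes, $|k|<1$, and hard modes, $|k|\ge1$. Let $P$ project on states without hard phonons and put $Q=1-P$, so that $H_{\rm ph}\ge cQ$. The commutation relations and Eq. (C1) give

$$
\|B_i^{{\rm s}\dagger}\psi\|\le Cc^{-1/2}\|\psi\|_1,\qquad \|B_i^{{\rm h}\dagger}Q\psi\|\le C\|\psi\|_1.
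$$

In the decomposition $B_i^2=B_i^{\rm s}(B_i^{\rm s}+2B_i^{\rm h})+Q(B_i^{\rm h})^2+P(B_i^{\rm h})^2$, only the last term is not negligible.

We remove this term with a second dressing. From now on $k$ and $q$ run over hard modes, and $D_{kq}=\omega_k+\omega_q+(k+q)^2/2\ge2\sqrt{\omega_k\omega_q}$. Define the two-phonon vector

$$
\Theta(X)=\frac12\sum_i\sum_{k,q}kq\beta_k\beta_q\,e^{-i(k+q)x_i}a_k^\dagger a_q^\dagger|0\rangle.
$$

Let $Z(X)$ be the same sum with an additional factor $-1/D_{kq}$, so that $(H_{\rm ph}-\frac12\Delta_X)Z=-\Theta$. Equation (C1) gives, uniformly in $X$,

$$
\sigma:=\frac12\sum_{k,q}\frac{m_km_q}{D_{kq}}\le C,\qquad \|Z\|\le\frac Cc,\qquad \|\nabla Z\|+\|H_{\rm ph}^{1/2}Z\|\le C. \tag{C3}
$$

Choose

$$
E=-N\sum_{k\neq0}v_k\beta_k-N\sigma+\frac{\gamma^2N(N-1)}{2\ell},\qquad \tilde H=U^\dagger H_{\rm F}U-E.
$$

We denote quadratic forms by square brackets and write $\varphi=P\psi$, $\eta=Q\psi$. Products such as $\varphi Z$ are tensor products of the soft and hard Fock spaces at fixed $X$. Up to negligible terms, we have shown that

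$$
\tilde H[\psi]=H_*[\psi]+N\sigma\|\psi\|^2+2\operatorname{Re}\langle\eta,\varphi\Theta\rangle. \tag{C4}
$$

Let $G\psi=\psi+\varphi Z$. Its inverse is $\psi\mapsto\psi-\varphi Z$. By Eq. (C3), both maps preserve the form domain and are uniformly bounded in $\|\cdot\|_1$, and $\|G-1\|\le C/c$.

For $\xi=Q\xi$ in the form domain, put $\mathcal L(\xi)=\langle\xi,H_*\varphi Z\rangle+\langle\xi,\varphi\Theta\rangle$. One integration by parts and the equation for $Z$ give

$$
\mathcal L(\xi)=\tfrac12\langle\nabla\xi,Z\nabla\varphi\rangle-\tfrac12\langle\xi,\nabla\varphi\cdot\nabla Z\rangle+O(c^{-1})\|\xi\|_1\|\varphi\|_1.
$$

The last term contains the trap, the contact interaction and the soft-phonon energy, each multiplied by $Z$. Since $\|\xi\|\le c^{-1/2}\|\xi\|_1$, we obtain $|\mathcal L(\xi)|\le Cc^{-1/2}\|\xi\|_1\|\varphi\|_1$.

Because $H_*$ commutes with $P$, Eq. (C4) yields, up to negligible terms,

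$$
\tilde H[G\psi]=H_*[\psi]+2\operatorname{Re}\mathcal L(\eta)+\operatorname{Re}\mathcal L(\varphi Z)+\operatorname{Re}\langle\varphi Z,\varphi\Theta\rangle+N\sigma\|G\psi\|^2. \tag{C5}
$$

Both $\mathcal L$ terms are negligible. The phonon inner product in the next term is

$$
\langle Z,\Theta\rangle=-N\sigma-\sum_{i\ne j}W_2(x_i-x_j),\qquad W_2(x)=\frac12\sum_{k,q}\frac{m_km_q}{D_{kq}}e^{i(k+q)x}.
$$

The Fourier coefficients of $W_2$ are nonnegative and sum to $\sigma$. By the Cauchy–Schwarz inequality, each is at most $\frac14\sum_km_k^2/\omega_k\le C/(c\ell)$. Hence $\int|W_2|^2\le C/c$, and $W_2$ is negligible. So is the remaining term, $N\sigma(\|G\psi\|^2-\|\varphi\|^2)=N\sigma\|\eta+\varphi Z\|^2$.

We conclude that

$$
(1-Cc^{-1/2})(H_*+\lambda)\le G^\dagger(\tilde H+\lambda)G\le(1+Cc^{-1/2})(H_*+\lambda).
$$

For large $c$ these inequalities can be inverted. Using $\|G-1\|\le C/c$, we find $\|\mathcal R-\mathcal R_*\|\le Cc^{-1/2}$ for $\mathcal R=(\tilde H+\lambda)^{-1}$ and $\mathcal R_*=(H_*+\lambda)^{-1}$. This is Eq. (9).

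For the dynamics we use

$$
\frac d{dt'}\Big[e^{-i(t-t')\tilde H}\mathcal R\mathcal R_*e^{-it'H_*}\Big]=ie^{-i(t-t')\tilde H}(\mathcal R_*-\mathcal R)e^{-it'H_*}.
$$

Integrating, and replacing $\mathcal R\mathcal R_*$ by $\mathcal R_*^2$ at the endpoints, gives

$$
\big\|(e^{-it\tilde H}-e^{-itH_*})\mathcal R_*^2\big\|\le C(2+|t|)\,c^{-1/2}.
$$

Finally, a coherent state differs from the vacuum by at most the $\ell^2$ norm of its amplitudes. The amplitudes generated by $U^{\pm1}$ are bounded by $Nv_k/\omega_k$, and so are those of the static mean-field deformation. By Eq. (C1), each of these displacements costs at most $C\sqrt{\ln(c\ell)/c}$ in norm. This proves Eq. (10) for both initial states of the condensate.
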